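\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\LL{\mathcal L}
\newcommand\id{\mathrm{id}}
\newcommand\selfmap{\circlearrowleft}
\DeclareMathOperator\inter{int}
\DeclareMathOperator\depth{depth}

\begin{document}
\title[Expanding maps in higher dimension]{Undecidable properties of branched coverings.\\ Expanding maps in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apart from quotients of torus endomorphisms, a Thurston map of $S^2$ is isotopic to an expanding map exactly when it has no Levy cycle. Both this property and combinatorial equivalence are decidable. We show that all three statements fail for post-critically finite branched coverings of $S^n$, for every $n\ge3$.

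From a set of Wang tiles we compute a branched covering without Levy cycles that is isotopic to an expanding map if and only if the tiles do not tile the plane. Thus no enumerable list of obstructions characterizes expansion. The same construction shows that combinatorial equivalence is undecidable.
\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon(S^n,A)\selfmap$ be an orientation-preserving piecewise linear branched covering of degree at least $2$. Here $A$ is a compact polyhedron of dimension at most $n-2$ that contains $f(A)$ and the branch values of $f$. For $n=2$ this is a \emph{Thurston map}, and we keep the name for all $n$.

Two theorems make the two-dimensional theory effective. Bartholdi and Dudko~\cite{bd4}, extending work of Ha\"\i ssinsky and Pilgrim~\cite{hp}, proved that Levy cycles are the only obstruction to expansion for maps not covered by a torus endomorphism, and deduced an algorithm that tests for expansion. They also proved that combinatorial equivalence is decidable~\cite{bd2}; see~\cite{bby,sy} for earlier cases and~\cite{rsy} for another proof.

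The theory of expanding Thurston maps~\cite{bm} has been carried to higher dimensions by Li, Pankka and Zheng~\cite{lpz}. It is natural to ask which isotopy classes contain such maps, and whether the classes can be told apart. One might hope for a positive answer at least for $n=3$, where the homeomorphism problem is decidable~\cite{kuperberg}. We show that neither question has an effective answer.

The maps \emph{isotopic} to $f$ are the $f\circ h$, with $h$ a homeomorphism isotopic to the identity rel $A$. Their conjugates, with the corresponding marked sets, are \emph{combinatorially equivalent} to $f$.

We use a strong and a weak notion of expansion. A map is \emph{metrically expanding} if, for some length metric inducing the topology of $S^n$ and some $\Lambda>1$, it multiplies all lengths by at least $\Lambda$. It is \emph{topologically expanding} if, for each path in $S^n\setminus A$, the largest diameter of a lift under the $k$th iterate tends to $0$ as $k\to\infty$. The second property follows from the first, by cutting the path into pieces lying in small balls. It also follows from the usual requirement that the preimages of an open cover shrink.

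A closed curve in $S^n\setminus A$ is \emph{essential} if it is not freely homotopic there to curves of arbitrarily small diameter. It is a \emph{Levy cycle} if moreover one of its iterated lifts is closed and freely homotopic to it.

\begin{mainthm}[= Theorem~\ref{thm:criterion} with Proposition~\ref{prop:latin}]\label{thm:main}
Let $n\ge3$. From a finite set $T$ of Wang tiles one can compute a Thurston map $f\colon(S^n,A)\selfmap$, without Levy cycles, for which the following are equivalent:
\begin{enumerate}
\item $f$ is isotopic to a piecewise linear metrically expanding map;
\item $f$ is combinatorially equivalent to a topologically expanding map;
\item $T$ does not tile the plane.
\end{enumerate}
\end{mainthm}

The conclusion remains true if $A$ is reduced to the closure of the post-critical set.

\subsection{Obstructions and decidability}
By Berger's theorem~\cite{berger}, no algorithm decides whether $T$ tiles the plane. The sets that do not tile can be enumerated, so those that tile cannot. This gives

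\begin{maincor}\label{cor:main}
For $n\ge3$ it is undecidable whether a Thurston map of $S^n$ is equivalent to an expanding map, in either sense, even among maps without Levy cycles. The maps that are not equivalent to expanding maps do not form a recursively enumerable set.\qed
\end{maincor}

The Levy criterion therefore cannot be repaired. Whatever finitely verifiable obstructions or enumerable families of exceptions are added to it, some map escapes them all and still has no expanding representative.

\subsection{Combinatorial equivalence}
The decidability theorem of~\cite{bd2} is also specific to surfaces.

\begin{mainthm}[= Theorem~\ref{thm:equiv}]\label{thm:mainequiv}
For $n\ge3$ it is undecidable whether two Thurston maps of $S^n$ are combinatorially equivalent.
\end{mainthm}

The maps in Theorem~\ref{thm:mainequiv} have two marked fixed points outside the post-critical set, as the definition in~\cite{bd4} permits. We do not settle the equivalence problem without such points, nor for pairs of expanding maps.

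\subsection{Graphs and tilings}
Both theorems come from a pair of maps $\pi,\iota\colon\Gamma'\to\Gamma$ between finite graphs, with $\pi$ a covering. These are the topological automata, or virtual endomorphisms of graphs, of Nekrashevych~\cite{nek1,nek2} and D.~Thurston~\cite{dthurston}. Proposition~\ref{prop:model} places any such pair inside a Thurston map that expands everywhere else. It builds on Alexander's construction of branched coverings~\cite{alexander}.

Deterministic tiles have been linked to square complexes and automata by Kari and Papasoglu~\cite{kp}, Lukkarila~\cite{lukkarila} and Gillibert~\cite{gillibert}. Four-way determinism does not control paths that change direction. We use instead triangular tiles in which any two corners determine the third, so that every change of direction costs length. They are found inside Ledrappier's three-dot system~\cite{ledrappier}. The flexibility given by its Frobenius self-similarity was observed by Einsiedler~\cite{einsiedler}, and the use of a self-enforcing hierarchy goes back to Berger.

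The remaining difficulty is that shrinking of homotopy classes does not by itself produce an expanding map. The required isotopy is constructed in~\S\ref{ss:isotopy}.

\subsection{Notation}
We write PL for piecewise linear, and use general position and regular neighbourhoods as in~\cite{rs}. The sphere $S^n$ is the boundary of a cube, with its piecewise Euclidean metric. Algorithms receive PL objects by their rational vertices.

A set of Wang tiles is a finite set $T$ with relations $H,V\subseteq T\times T$. A tiling is a map $t\colon\Z^2\to T$ with $(t(i,j),t(i+1,j))\in H$ and $(t(i,j),t(i,j+1))\in V$ for all $i,j$. The standard basis of $\Z^2$ is $e_1,e_2$.

\section{Latin rules and the three-dot system}
\begin{defn}[Latin rules]
A \emph{Latin rule} consists of a non-empty finite set $\Sigma$, a subset $E\subseteq\Sigma\times\Sigma$, and a map $\lambda\colon E\to\Sigma$ that is injective in each variable separately. A \emph{diagram} is a sequence of rows $x^k\in\Sigma^\Z$, for $k\in\Z$, with
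\[(x^{k+1}_i,x^{k+1}_{i+1})\in E\quad\text{and}\quad x^k_i=\lambda(x^{k+1}_i,x^{k+1}_{i+1})\qquad\text{for all }i,k.\]
It is \emph{periodic} if its rows have a common non-zero period.
\end{defn}

This section is devoted to the following reduction.

\begin{prop}\label{prop:latin}
From a set $T$ of Wang tiles one can compute a Latin rule that has no periodic diagram, and that has a diagram if and only if $T$ tiles the plane.
\end{prop}

\subsection{Decimation}
For a finite vector space $U$ over $\F_5$, let $\LL(U)$ be the compact space of maps $u\colon\Z^2\to U$ satisfying
\begin{equation}\label{eq:dots}
2u(z)=u(z+e_1)+u(z+e_2).
\end{equation}
It contains the constants. Set $q=25$ and $(D_cu)(z)=u(c+qz)$ for $c\in\Z^2$. Since $(x+y)^q=x^q+y^q$ and $2^q=2$, each $D_c$ preserves $\LL(U)$.

A \emph{digit} is an element of $\{0,\dots,q-1\}^2$. We single out the digits $a=(0,0)$ and $b=(10,0)$, and call a digit \emph{active} if its second coordinate is $2$ or $3$. For a word $w=w_1\dots w_k$ in $a,b$ set $D_w=D_{w_k}\cdots D_{w_1}$. For a digit $c\ne a,b$, the map $D_cD_wu$ records the values of $u$ on the coset
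\[C(w,c)=w_1+qw_2+\dots+q^{k-1}w_k+q^kc+q^{k+1}\Z^2.\]
These cosets are disjoint, and cover all sites off the horizontal axis.

\begin{lem}\label{lem:interp}
Let $c$ be active, let $c'$ be a digit other than $a,b,c$, and let $u_w,u'_w\in\LL(U)$ be given for all words $w$. Then some $u\in\LL(U)$ satisfies $D_cD_wu=u_w$ and $D_{c'}D_wu=u'_w$ for all $w$.
\end{lem}
\begin{proof}
We may assume $U=\F_5$. It suffices to show that $u\mapsto(D_au,D_bu,D_cu,D_{c'}u)$ is onto $\LL(U)^4$. Indeed, induction on $k$ then solves the equations with $|w|<k$, and compactness solves them all.

Set $K=\F_5(x)$, $y=2-x$ and $R=\F_5[x^{\pm1},y^{\pm1}]$, and write $m_{(i,j)}=x^iy^j$. Then $\LL(\F_5)$ is the dual of $R$, and $D_d$ is dual to $r\mapsto m_dr^q$. So it is enough to prove that $m_a,m_b,m_c,m_{c'}$ are linearly independent over the subfield $K^q$.

We first work over $K^5$. Two monomials whose exponents differ modulo $5$ are independent, as their orders at $x=0$ and $y=0$ show. Suppose that three such monomials are dependent. Divide by any one of them, obtaining $1,m,m'$, and differentiate: this gives $dm/dm'\in K^5$. We have
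\[dm_{(i,j)}=x^{i-1}y^{j-1}(iy-jx)\,dx,\]
and the last factor has order $0$ or $1$ at $x=0$ and at $y=0$. Hence in a dependent triple the difference of any two exponents lies in $\{0,\pm1\}^2$ modulo $5$.

Now $a\equiv b\equiv0\pmod5$, and the second coordinate of $c$ is $\pm2$ modulo $5$. So $a,b,c,c'$ occupy at most three classes modulo $5$, and these classes are independent over $K^5$. A relation over $K^q$ therefore splits into one relation for each class. Remove a common monomial from each and take fifth roots. We obtain relations over $K^5$ between monomials whose exponents are distinct modulo $5$. Each involves at most two monomials, except possibly that of the class $0$. This one involves at most three, two of whose exponents differ by $(b-a)/5=(2,0)$. All these relations are thus trivial.
\end{proof}

\subsection{Hierarchies}
A \emph{symbol} is either blank or a pair $(c,t)$, with $c$ an active digit, called its \emph{class}, and $t\in T$. Let $y$ be a configuration of symbols on $\Z^2$. We say that $y$ has \emph{phase} $p$, a digit, and \emph{tile} $t=t(y)$ if for every digit $c\neq a,b$ the configuration $D_{p+c}y$ is constant, equal to $(c,t)$ if $c$ is active and blank otherwise.

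Any $q\times q$ square determines the phase and the tile. Indeed, if two phases $p\ne p'$ fitted the square, then the $50$ sites congruent to $p'+c$ with $c$ active would all be among the two sites congruent to $p+a$ or $p+b$. In particular, having a phase can be checked on $2q\times2q$ squares.

The \emph{children} of $y$ are $y_a=D_{p+a}y$ and $y_b=D_{p+b}y$. We call $y$ \emph{good} if $y,y_a,y_b$ have phases, if $(t(y),t(y_b))\in V$, and if
\begin{itemize}
\item[$(*)$] at each site, $y_a$ and $y_b$ are either both blank, or equal to $(c,t_a)$ and $(c,t_b)$ with $(t_b,t_a)\in H$.
\end{itemize}
We call $y$ \emph{perfect} if it and all its descendants $y_w$ are good.

Set $r=2q^2$. A pattern on an $r\times r$ square is \emph{allowed} if three phases and tiles can be chosen so that the conditions defining goodness hold within the square. These choices are determined by any $q^2\times q^2$ subsquare. Consequently $y$ is good as soon as the $r\times r$ squares with lower left corner on every $q$th row are allowed.

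\begin{lem}\label{lem:perfect}
A perfect configuration has no horizontal period, and exists only if $T$ tiles the plane.

Conversely, given a tiling $t$, set $d(w)=t(|w|_a,|w|)$, where $|w|_a$ counts the letters $a$. Let $y^*$ equal $(c,d(w))$ on $C(w,c)$ for active $c$, and be blank elsewhere. Then every $D_wy^*$ is good.
\end{lem}
\begin{proof}
If $ke_1$ is a period of a perfect $y$, then $q$ divides $k$ by uniqueness of the phase, and $(k/q)e_1$ is a period of $y_a$. Repeating, we get $k=0$.

Two configurations related by $(*)$ have the same phase, so their corresponding children are again related by $(*)$. Thus $(t(y_{ubv}),t(y_{uav}))\in H$ for all words $u,v$. It follows that $(i,k)\mapsto t(y_{a^ib^{k-i}})$ tiles the region $0\le i\le k$, and by compactness $T$ tiles the plane.

For the converse, $D_wy^*$ has phase $0$ and tile $d(w)$. We have $(d(w),d(wb))\in V$ and $(d(wbv),d(wav))\in H$ for all $v$, which are the required conditions.
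\end{proof}

\subsection{Proof of Proposition~\ref{prop:latin}}
Both~\eqref{eq:dots} and conditions on single sites survive decimation. We use them to make every level of a hierarchy check the next one. Set $m=2r$, and consider configurations $u$ satisfying~\eqref{eq:dots} with the following components.
\begin{itemize}
\item For $c$ active and $c'\ne a,b,c$, a component $\tau_{c,c'}$ with values in the vector space with basis $T$. Together they form $\tau$, with values in a space $U$.
\item For each digit $c=(i,2)$, components $\zeta_c$ with values in $U^m$ and $\omega_c$ with values in $U^{m-1}$. The index $i$ is read modulo $q$.
\end{itemize}
A value of $\tau$ \emph{displays} $(c,t)$ if this is the only pair such that $\tau_{c,c'}=t$ for all $c'$. If there is no such unique pair, it displays a blank. By~\eqref{eq:dots}, $m$ consecutive values of $\tau$ in a row determine $\tau$ on the $r\times r$ square whose lower left corner is the first of them. We call an element of $U^m$ \emph{admissible} if that square displays an allowed pattern.

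Let $X$ be the set of $u$ such that
\begin{enumerate}
\item the displayed configuration has a phase;
\item at each site displaying the class $c=(i,2)$, the vector $\zeta_c=(z_1,\dots,z_m)$ is admissible, and
\[z_1=\tau,\qquad\omega_c=(z_2,\dots,z_m),\qquad\omega_{c-e_1}=2(z_1,\dots,z_{m-1});\]
\item at each site displaying the class $(i,3)$ we have $\omega_{(i,2)}=0$.
\end{enumerate}

Let $u\in X$ display $y$, with phase $p$. Consider a site $z\equiv p+c$ with $c=(i,2)$. By~(3) and~\eqref{eq:dots} we have $2\omega_c(z)=\omega_c(z+e_1)$. By~(2), the last $m-1$ entries of $\zeta_c(z)$ are therefore the first $m-1$ entries of $\zeta_{c+e_1}(z+e_1)$. Hence
\begin{equation}\label{eq:read}
\zeta_c(z)=\big(\tau(z),\tau(z+e_1),\dots,\tau(z+(m-1)e_1)\big).
\end{equation}
These vectors are admissible, so $y$ is good. Then $D_{p+a}u$ and $D_{p+b}u$ satisfy~(1), and they inherit~(2) and~(3), so they belong to $X$. By induction $y$ is perfect. Thus $T$ tiles the plane and $u$ has no horizontal period.

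Conversely, assume that $T$ tiles the plane. By Lemma~\ref{lem:interp}, choose $\tau_{c,c'}$ equal to $d(w)$ on $C(w,c)$ and to $0$ on $C(w,c')$, for all $w$. Then $\tau$ displays $y^*$ off the horizontal axis. By the same lemma, for $c=(i,2)$ choose $\zeta_c$ so that~\eqref{eq:read} holds for $D_w\zeta_c$ and $D_w\tau$, for all $w$ and all $z\equiv c$. Choose $\omega_c$ equal to the last $m-1$ entries of $\zeta_c$ on every $C(w,c)$, and to $0$ on every $C(w,c+e_2)$.

The last equality in~(2) now follows from~\eqref{eq:dots} for $D_w\omega_{c-e_1}$. Admissibility holds in the open upper half-plane, because the $D_wy^*$ are good. So all the conditions hold there, and a limit of translates belongs to $X$.

Finally, $X$ is defined by local conditions, and each row locally determines the rows above it. So we can compute a length $l$ and a set $\Sigma$ of blocks of length $l$ such that a solution of~\eqref{eq:dots} is in $X$ exactly when all its horizontal $l$-blocks are in $\Sigma$. Let $E$ consist of the pairs $(s,s')\in\Sigma^2$ such that the last $l-1$ entries of $s$ are the first $l-1$ entries of $s'$ and $2s-s'\in\Sigma$. Set $\lambda(s,s')=2s-s'$, and add an unused letter if $\Sigma$ is empty. This is a Latin rule. Its diagrams correspond to the elements of $X$, with $x^k_i$ the block starting at $(i,-k)$.\qed

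\section{Graphs inside Thurston maps}
From now on $n\ge3$ is fixed.

\subsection{Setup}\label{ss:setup}
Fix a facet $Q\subset\R^n$ of $S^n$. In its interior take a polygonal rose $\Gamma$, with vertex $o$ and oriented petals indexed by a finite set $\Sigma$. Each petal is given length $1$ by a PL parametrization whose midpoint is not a corner. In a graph covering $\Gamma$, an \emph{edge} is a lift of a petal, and that petal is its \emph{label}.

Let $\theta\colon\Gamma\to\Gamma$ be a PL map that sends each straight segment onto itself, is constant near its two ends, and increases strictly in between. For a sufficiently small $w>0$ set
\[\Omega=\Gamma+[-w,w]^n,\qquad\Omega^+=\Gamma+[-2w,2w]^n.\]
Then $\Omega$ is a union of convex boxes, one for each segment, which overlap only near the corners. Orthogonal projection to the segments followed by $\theta$ defines a PL map $\rho\colon\Omega\to\Gamma$. The \emph{width} of a path in $\Omega$ is the length of its image under $\rho$.

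For $0<t\le1$ the map
\begin{equation}\label{eq:squeeze}
(1-t)\rho+t\,\id
\end{equation}
embeds $\Omega$ in itself. Indeed, on a box it reads $(\xi,z)\mapsto((1-t)\theta(\xi)+t\xi,\,tz)$. The images of two boxes can only meet near a common corner, in the image of the region where the map is a homothety.

Across each petal choose two parallel cross-sections of $\Omega^+$, away from the corners. These are disjoint $(n-1)$-discs, which we call \emph{walls}. Let $L$ be the union of their boundaries. A path in $S^n\setminus L$ with ends off the walls has a \emph{crossing word} in the free group generated by the walls, which depends only on its homotopy class. In particular $\pi_1(\Omega)$ injects into $\pi_1(S^n\setminus L)$.

\subsection{Colourings}
A \emph{colouring} of a triangulation gives different colours to adjacent vertices. A barycentric subdivision is coloured by dimension. The next lemma is known~\cite{fisk,ij}; we include its short proof.

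\begin{lem}\label{lem:colour}
A triangulation of the boundary of a compact PL $n$-manifold, coloured with $n+1$ colours, extends to such a triangulation of the manifold.
\end{lem}
\begin{proof}
Extend the triangulation, and replace its interior simplices in order of dimension. It suffices to show that a coloured $(k-1)$-sphere, with at least $k+1$ colours available, bounds a coloured $k$-ball in which it is a full subcomplex.

Fix a colour. By induction on $k$, the link of each vertex $v$ of this colour bounds a ball $B_v$ that avoids the colour. Attach the cone $v*B_v$ along the star of $v$. The sphere obtained by replacing these stars with the $B_v$ avoids the colour, and can be coned off.
\end{proof}

\subsection{Construction of the map}
\begin{prop}\label{prop:model}
Let $\Gamma'\subset\inter\Omega$ be a finite polygonal graph with a PL covering $\pi\colon\Gamma'\to\Gamma$. One can compute a Thurston map $f\colon(S^n,A)\selfmap$ and a union $W\subset\inter\Omega$ of components of $f^{-1}(\Omega)$ such that
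\begin{enumerate}
\item $A\cap\Omega=\emptyset$, the set $L$ consists of branch values, and $A$ has no isolated point;
\item the graph $G=W\cap f^{-1}(\Gamma)$ contains $\Gamma'$, we have $f=\pi$ on $\Gamma'$, and all other edges of $G$ have width at most $1/2$;
\item every component of $f^{-1}(\Omega)\setminus W$ lies in a ball disjoint from $A$.
\end{enumerate}
Moreover there is $c\in(0,1]$ with the following property.
\begin{enumerate}\setcounter{enumi}{3}
\item For every $\varepsilon>0$, an isotopy supported off $W$ changes $f$ into a PL map $f_\varepsilon$ with $f_\varepsilon^{-1}(\Omega)=W\sqcup W_\varepsilon$, which multiplies lengths by at least $1/\varepsilon$ on $W_\varepsilon$, by at least $2$ outside $\Omega$, and by at least $c$ everywhere.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Near the graph.} The covering of $\Omega$ that restricts to $\pi$ is an oriented manifold made of $0$- and $1$-handles. Embed it in $\inter\Omega$, preserving orientation, as a thin neighbourhood of $\Gamma'$. For each wall $D$, add a small disjoint copy of $\partial D\times B^2$. Map this copy onto a thin tubular neighbourhood of $\partial D$ by an orientation-preserving double covering branched along $\partial D$. We obtain a manifold $N\subset\inter\Omega$ and a PL map $\phi\colon N\to Q$ with $\phi^{-1}(\Gamma)=\Gamma'$.

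Let $U$ be a regular neighbourhood of $N$, and $U'$ one of $U$, both in $\inter\Omega$. Fix an $n$-simplex $\Delta\subset Q$ disjoint from $\Omega^+$. Its vertices will serve as colours.

\emph{On $U$.} Triangulate $U$ with small mesh $\mu$, so that $\phi$ is affine on the simplices of $N$, the subcomplex $N\cup\partial U$ is full, and $\partial U$ is coloured. Extend $\phi$ affinely, sending the vertices of $\partial U$ to their colours and the remaining vertices to generic points of $Q$. Then $\phi$ is injective on each simplex. For each $n$-simplex $\sigma\not\subset N$, the graph $\Gamma$ avoids the $(n-2)$-faces of $\phi(\sigma)$ and is transverse to its facets. Call $\sigma$ \emph{positive} or \emph{negative} according as $\phi$ preserves or reverses its orientation.

Subdivide each positive $\sigma=[v_0,\dots,v_n]\not\subset N$ as the Schlegel diagram of a cross-polytope. Thus there are new interior vertices $v'_0,\dots,v'_n$, and the new simplices are obtained by priming a non-empty set of the $v_i$. Redefine $\phi$ on $\sigma$ by $\phi(v_i')=\phi(v_i)$. The simplices with a facet in $\partial\sigma$ have one prime and are positive. Their other facets adjoin simplices with two primes, which are negative.

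Set $f=\phi$ on $N$ and on positive simplices. On a negative simplex $\sigma$, let $f$ be a PL homeomorphism onto the closure of $S^n\setminus\phi(\sigma)$ that agrees with $\phi$ on $\partial\sigma$. Now $f$ preserves orientation on every simplex, so it is a local homeomorphism off the $(n-2)$-skeleton.

\emph{Short edges.} Consider a lift, outside $N$, of a straight segment of $\Gamma$. We claim that once it enters a simplex $\sigma$ of the unsubdivided triangulation, it stays there. If $\sigma$ is negative, the segment is leaving the convex set $\phi(\sigma)$ at that moment, and never meets it again. If $\sigma$ is positive, the lift crosses a simplex with one prime and then enters one with two primes, where it stays for the same reason.

So if petals consist of at most $k$ segments, each edge of $f^{-1}(\Gamma)\setminus\Gamma'$ consists of at most $k+1$ arcs, each inside one simplex. Precompose $f$, in each simplex, with a homeomorphism that fixes the boundary and pushes towards the barycentre. In this way we arrange that $f^{-1}(\Gamma)$ consists there of radial segments and a part of total length less than $\mu$. Each edge then has length at most $3\mu(k+1)$, and so has width at most $1/2$ if $\mu$ was chosen small enough.

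The branch values created so far lie in the union $Z$ of $L$ with the images of the $(n-2)$-faces of simplices not in $N$. This polyhedron avoids $\Gamma$. Postcompose $f$ with a PL homeomorphism that is supported in $\Omega^+$, fixes $\Gamma$ pointwise, and maps a thin neighbourhood of $\Gamma$ onto $\Omega$. We may thus assume $Z\cap\Omega=\emptyset$. Let $A$ be the union of $Z$ and the $(n-2)$-skeleton of $\Delta$.

\emph{Outside $U$.} Take a very fine coloured triangulation of $S^n\setminus\inter U'$ having $A$ as a subcomplex, and call its simplices \emph{outer}. Join it to the triangulation of $\partial U$ by Lemma~\ref{lem:colour}. Fix a PL homeomorphism $\chi$ from $\Delta$ to the closure of $S^n\setminus\Delta$ that is the identity on $\partial\Delta$. On each simplex outside $U$, let $f$ be the map to $\Delta$ given by the colours, followed by $\chi$ if that map reverses orientation.

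This defines a branched covering of $S^n$ with branch values in $A$. It maps $A$ into the $(n-2)$-skeleton of $\Delta$, so it is a Thurston map. Each component of $f^{-1}(\Omega)$ lies in $U$ or in the interior of one simplex. Set $W=U'\cap f^{-1}(\Omega)$, and shrink the components in $U'\setminus U$ within their simplices so that their edges are short. Then (1)--(3) hold.

\emph{Expansion.} Choose a smaller concentric copy $\Delta'$ of $\Delta$ containing $\chi^{-1}(\Omega)$, and triangulate the frusta between them without new vertices. For $\varepsilon<1$, let $\psi_\varepsilon$ be the simplexwise affine homeomorphism of $\Delta$ that fixes $\partial\Delta$ and scales $\Delta'$ by $\varepsilon$. Its Lipschitz constant is bounded independently of $\varepsilon$. Define $f_\varepsilon$ by using $\chi\circ\psi_\varepsilon^{-1}$ instead of $\chi$ on the outer simplices. This changes $f$ by an isotopy rel their boundaries. The affine map from $\Delta$ to an outer simplex has Lipschitz constant at most a fixed multiple of the mesh. So (4) holds if the outer triangulation is fine enough.

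Each choice above is that of a rational PL object subject to conditions that can be checked, so it can be made by exhaustive search.
\end{proof}

Section~\ref{s:exp} uses about $A$ only that it is closed and invariant, contains the branch values, and is contained in the set just constructed. So it applies to the closure of the post-critical set as well.

\subsection{Absorption of curves}
Let $\gamma$ be a closed curve in $S^n\setminus A$, or a path there with ends in $\Omega$. Let $\Phi(\gamma)$ be the infimum of the length outside $\Omega$ of PL curves homotopic to $\gamma$, freely or rel ends respectively.

\begin{lem}\label{lem:absorb}
Let $\tilde\gamma$ be an $f$-lift of $\gamma$ that is closed, or has its ends in $W$, respectively. Then $\Phi(\tilde\gamma)\le\frac34\Phi(\gamma)$. If $\Phi(\gamma)=0$, then $\gamma$ is homotopic into $\Omega$ or is an inessential closed curve.
\end{lem}
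\begin{proof}
Choose $r>0$ such that every path of length less than $r$ with ends in $\Omega$ is homotopic into $\Omega$, rel ends, in $S^n\setminus A$. The second claim follows at once.

For the first we may replace $f$ by $f_\varepsilon$. Take a representative of $\gamma$, remove its excursions from $\Omega$ of length less than $r$, and let $\ell$ be its remaining length outside $\Omega$. If it lies in $\Omega$, then its lift lies in $W$ or is a null-homotopic closed curve, so $\Phi(\tilde\gamma)=0$.

Otherwise it has at most $2\ell/r$ maximal arcs in $\Omega$. After a homotopy, either such an arc has length at most a constant $R$ depending only on $\Omega$, or it differs from an arc of that length by a loop in $\Omega$. If the arc lifts to $W$, it contributes nothing to $\Phi(\tilde\gamma)$. If it lifts to $W_\varepsilon$, it lifts to a homeomorphic copy of $\Omega$ inside a ball disjoint from $A$, so the lift is homotopic rel ends to a path of length at most $\varepsilon R$. The lifts of the excursions contribute at most $\ell/2$. Thus $\Phi(\tilde\gamma)\le\ell/2+2\varepsilon R\ell/r$, and we take $\varepsilon\le r/(8R)$.
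\end{proof}

\section{Expanding and non-expanding maps}\label{s:exp}
\begin{algo}\label{algo:map}
\textsc{Given} a Latin rule $(\Sigma,E,\lambda)$,\\
\textsc{Compute} a Thurston map $f$ \textsc{as follows:}\upshape
\begin{enumerate}
\item For each $l\in\Sigma$, extend the partial bijection $\lambda^{-1}(l)\subseteq\Sigma\times\Sigma$ to a permutation of $\Sigma$.
\item Start with the vertex set $\Sigma$. For each pair $(s,s')\in\lambda^{-1}(l)$, join $s$ to $s'$ by an edge labelled $l$, and call it \emph{live}. For each other pair $(s,s')$ of the permutation, join $s$ to $s'$ by two consecutive edges labelled $l$. At the new middle vertex add a loop for every other label. The result is a covering $\pi\colon\Gamma'\to\Gamma$.
\item Embed $\Gamma'$ in $\inter\Omega$ by general position. Place the vertex $s$ over the midpoint of the petal $s$, and the new vertices and their loops in the interior of $\rho^{-1}(o)$. Let each connection from $s$ to $s'$ project monotonically onto the second half of the petal $s$ followed by the first half of the petal $s'$, strictly so near its ends.
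\item Apply Proposition~\ref{prop:model}.
\end{enumerate}
\end{algo}

The live edges of $G$ have width $1$, and all its other edges have width at most $1/2$. Together with Proposition~\ref{prop:latin}, the next statement proves Theorem~\ref{thm:main}.

\begin{thm}\label{thm:criterion}
For the map $f$ computed by Algorithm~\ref{algo:map}, the following are equivalent:
\begin{enumerate}
\item $f$ is isotopic to a PL metrically expanding map;
\item $f$ is combinatorially equivalent to a topologically expanding map;
\item the Latin rule has no diagram.
\end{enumerate}
Furthermore, if the rule has no periodic diagram, then $f$ has no Levy cycle.
\end{thm}

The implication (1)$\Rightarrow$(2) was noted in the introduction. We treat (2)$\Rightarrow$(3) and Levy cycles first, and then turn to (3)$\Rightarrow$(1).

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, (2)$\Rightarrow$(3)]
Suppose that $(x^k)$ is a diagram, and that $g=f\circ h$ is isotopic to $f$ and topologically expanding. Let $\gamma_k\colon\R\to\Gamma$ run along the petal $x^k_i$ during $[i,i+1]$.

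Call two paths $\R\to S^n\setminus A$ \emph{parallel} if they are joined by a homotopy in $S^n\setminus A$ whose tracks at integer times form a finite set of paths. The path $\gamma_k$ lifts under $f$ to the path of live edges through the vertices $x_i^{k+1}$, which is parallel to $\gamma_{k+1}$. Homotopies of this kind lift under $f$, and applying $h^{-1}$ gives a parallel path. By induction, $\gamma_0$ has a $g^k$-lift $\tilde\gamma$ parallel to $\gamma_k$.

Fix $k$ so large that no $g^k$-lift of a petal meets two walls. For every integer $\ell>0$, the path $\gamma_k|_{[0,\ell]}$ is homotopic to $\tilde\gamma|_{[0,\ell]}$ extended by two tracks. Its crossing word is therefore a product of at most $\ell+C$ powers of generators, with $C$ independent of $\ell$. But this crossing word is a positive word of length $2\ell$ in which consecutive letters differ. This is impossible for $\ell>C$.
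\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, Levy cycles]
A Levy cycle gives closed curves $\gamma_0,\gamma_1,\dots$, each a lift of the preceding one, whose homotopy classes repeat periodically. They are all essential, because lifts of inessential curves are inessential. By Lemma~\ref{lem:absorb} we have $\Phi(\gamma_0)=0$, and $\gamma_0$ is homotopic to a cyclically reduced edge loop $\delta_0$ in $\Gamma$.

Suppose that $\delta_k\simeq\gamma_k$ has been defined. It has a closed lift homotopic to $\gamma_{k+1}$, which lies in $G$ by Proposition~\ref{prop:model}(3). Project this lift by $\rho$ and reduce it cyclically, to obtain $\delta_{k+1}$.

The lengths of the $\delta_k$ are non-increasing positive integers, so they are eventually constant. From then on the lifts use only live edges. Nor can they change direction: two live edges that both enter or both leave a vertex have projections that cancel along half a petal. After reversing all the loops if necessary, we may therefore assume that the lifts are directed cycles. Their labels are consecutive rows obeying the rule, with a common period. By compactness there is a periodic diagram.
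\end{proof}

\subsection{Construction of the isotopy}\label{ss:isotopy}
We prove (3)$\Rightarrow$(1). By compactness there is $N\ge1$ such that no $N+2$ consecutive bi-infinite rows obey the rule. We shall modify $f$ on the set of points that stay in $W$ for $N$ steps.

\subsubsection{Levels}
Set $W_0=\Omega$ and $W_{k+1}=W\cap f^{-1}(W_k)$. Then $W_{k+1}\subset\inter W_k$, and $f\colon W_{k+1}\to W_k$ is a covering. The covering $f^k\colon W_k\to\Omega$ equips $W_k$ with a flat structure, a graph $G_k=W_k\cap f^{-k}(\Gamma)$, and a projection $\rho_k\colon W_k\to G_k$ satisfying $f\rho_{k+1}=\rho_kf$.

Call an edge $e$ of $G_{k+1}$ \emph{live} if $f^k(e)$ is live. In that case $\rho_k$ maps $e$ monotonically onto the second half of an edge $e^-$ of $G_k$, followed by the first half of an edge $e^+$. The label of $e$ is obtained by applying $\lambda$ to the labels of $e^-$ and $e^+$.

Define $\depth e=0$ if $e$ belongs to $G_0$ or is not live, and
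\[\depth e=1+\min(\depth e^-,\depth e^+)\]
otherwise. Since $f(e^\pm)=f(e)^\pm$ for live edges of $G_{k+1}$ with $k\ge1$, induction gives
\[\depth f(e)=\min(\depth e,k)\qquad\text{for $e$ in }G_{k+1}.\]

The edges of $G_{N+1}$ of depth $N+1$ contain no directed cycle. Indeed, along such a cycle $(e_i)$ we have $e_i^+=e_{i+1}^-$, so the $e_i^-$ form a directed closed path of edges of depth $N$ in $G_N$. Continuing down to $G_0$ and reading the labels, we would get $N+2$ rows obeying the rule.

\subsubsection{Contraction of the graph}
Rescale each edge $e$ of $G_N$ to the length
\[\ell(e)=1-3^{-1-\depth e},\]
and give each edge $e$ of $G_{N+1}$ the length $\ell(f(e))$. We compare this with the length of the path $\rho_N(e)$ in the rescaled $G_N$.
\begin{itemize}
\item If $\depth e=0$, the path has length at most $1/2<2/3=\ell(f(e))$.
\item If $\depth e=j+1\le N$, its length is less than $1-\frac12\,3^{-1-j}$, hence less than $1-3^{-2-j}=\ell(f(e))$.
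\item If $\depth e=N+1$, the two lengths are equal.
\end{itemize}

Each end $v$ of a live edge lies over the midpoint of an edge of $G_N$. Move it slightly, so that its projection advances by an amount $t_v$. This changes the projected length of a live edge from $v$ to $v'$ by $t_{v'}-t_v$. As the edges of depth $N+1$ contain no directed cycle, we may choose the $t_v$ strictly decreasing along them. If the $t_v$ are small enough, every edge of $G_{N+1}$ is now strictly longer than its projection.

Finally reparametrize each edge, so that its projection is traversed at speed less than $1$. Both changes are induced by ambient PL isotopies supported in $\inter W_N$. We obtain a PL embedding $j\colon W_{N+1}\to\inter W_N$, ambient isotopic to the inclusion, such that $\rho_Nj$ is $\vartheta$-Lipschitz on $G_{N+1}$ for some $\vartheta<1$.

\subsubsection{Contraction of its neighbourhood}
For a tangent vector $v$ to $W_N$, let $\|v\|$ be its flat norm, and let $|v|$ be the rescaled length of $d\rho_N(v)$. Derivatives of PL maps are taken one-sidedly. Pull both quantities back to $W_{N+1}$ by $f$.

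Triangulate $W_{N+1}$ so that $G_{N+1}$ is a subcomplex and $j$ and $\rho_Nj$ are affine on simplices. Given $\delta\in(0,1)$, let $\kappa$ be a PL homeomorphism of $G_{N+1}$ that fixes the vertices of this triangulation, has slope at most $\delta$ near them, and has slope at most $1+\delta$ everywhere. As in~\eqref{eq:squeeze},
\[r_t=(1-t)\,\kappa\rho_{N+1}+t\,\id\]
embeds $W_{N+1}$ in itself for $0<t\le1$. Set $j_t=jr_t$.

The vector $dr_t(v)$ is the sum of $tv$ and a vector parallel to $G_{N+1}$. For small $t$, one of two cases occurs at each point $x$. Either the slope of $\kappa$ at $\rho_{N+1}(x)$ is at most $\delta$; or $r_t(x)$ lies only in simplices containing a segment of $G_{N+1}$, on which the derivative of $\rho_Nj$ parallel to the segment is the same as along the segment. Hence, for a constant $K$ independent of $\delta$ and $t$,
\begin{align*}
|dj_t(v)|&\le\max\big(\vartheta(1+\delta),K\delta\big)\,|v|+Kt\|v\|,\\
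\|dj_t(v)\|&\le K|v|+Kt\|v\|.
\end{align*}
Choose $\delta$ so that the maximum is some $\vartheta'<1$, then $\eta>0$ with $\vartheta'+K\eta<1$, and then $t$ small. The map $j_t$ uniformly contracts $|v|+\eta\|v\|$.

The maps $r_t$ are affine on the simplices of a fixed triangulation and depend continuously on $t$. Small changes of $t$ are thus induced by moving vertices of an ambient triangulation. By compactness, $j_t$ extends to a PL homeomorphism $s$ that is isotopic to the identity with support in $\inter W_N$.

\subsubsection{The global metric}
Set $g=f_\varepsilon\circ s^{-1}$. This map is isotopic to $f$, and $g^{-1}(\Omega)=W\sqcup W_\varepsilon$. Since $s$ preserves $W_1,\dots,W_N$, the points $x$ with $x,g(x),\dots,g^N(x)\in W$ are those of $j_t(W_{N+1})$. There $g=fj_t^{-1}$ uniformly expands $|v|+\eta\|v\|$. So there are $c_1>0$ and $\Lambda\in(1,2]$, independent of $\varepsilon$, such that $m$ consecutive steps starting in $W$ multiply lengths by at least $c_1\Lambda^m$.

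Call the points of $\Omega\setminus(W\cup W_\varepsilon)$ \emph{exit points}. On an orbit, every point of $\Omega$ other than the initial point is preceded by a point of $W\cup W_\varepsilon$. A finite orbit therefore splits into single points outside $\Omega$ and blocks of the following form: one point of $W_\varepsilon$, then $m\ge0$ points of $W$, then at most one exit point. Only the initial block may lack its point of $W_\varepsilon$.

A single point outside $\Omega$ contributes a factor at least $2$. A block that starts in $W_\varepsilon$ contributes at least $\varepsilon^{-1}c_1c\,\Lambda^m$, which exceeds $\Lambda^{m+2}$ once $\varepsilon$ is small. Hence $g^k$ multiplies lengths by at least $c_2\Lambda^k$ for all $k$, for some $c_2>0$.

Take $k$ with $c_2\Lambda^k\ge2$, and define the new length of a path $\gamma$ as the sum of the lengths of $\gamma,g\gamma,\dots,g^{k-1}\gamma$. The new length is comparable to the old one, and applying $g$ increases it by at least the old length. So $g$ is metrically expanding, and Theorem~\ref{thm:criterion} is proved.\qed

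\section{Undecidability of combinatorial equivalence}
We now apply Proposition~\ref{prop:model} to a graph whose paths record finite computations.

\subsection{Tag systems}
A \emph{$2$-tag system} has a finite alphabet $B$, an initial word $w$, and a word $P(b)$ for each $b\in B$. A step replaces the word $bb'u$ by $uP(b)$. It \emph{halts} when the word begins with a distinguished letter $h$. By Cocke and Minsky's simulation of Turing machines~\cite{cm}, halting is undecidable. In that simulation the word never has fewer than two letters, and the halting word contains $h$ only once, $h$ being the leading symbol of the halting state. We assume both properties.

The next lemma is a form of the Post correspondence problem for free groups. To my recollection, A.~Carvalho has used tag systems and transducers for that problem, and no priority is claimed for the idea.

\begin{lem}\label{lem:tag}
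From a $2$-tag system one can compute a finite covering $\pi\colon\Gamma'\to\Gamma$ of a rose, a map $\iota\colon\Gamma'\to\Gamma$ sending all vertices to $o$, and vertices $v\neq v'$ of $\Gamma'$, with the following property. The system halts if and only if some path $\gamma$ from $v$ to $v'$ satisfies $\pi(\gamma)=\iota(\gamma)$ in $\pi_1(\Gamma,o)$.
\end{lem}
\begin{proof}
The petals are indexed by $B\sqcup\{\alpha,y,z\}$; we call $y,z$ \emph{inert}. The vertices of $\Gamma'$ are $v,0,1,v'$. The letter $\alpha$ exchanges $v$ and $0$, each $b\ne h$ exchanges $0$ and $1$, and $h$ acts by $1\mapsto0\mapsto v'\mapsto1$. All other edges are loops.

Assign to the edges $e$ distinct positive inert words $c(e)$ of a common length $m$, such that $c(e)$ neither begins nor ends with the label of $e$. Define
\[\iota(e)=\begin{cases}
\text{the empty word}&\text{if $e$ ends at $v'$,}\\
\alpha\,w\,c(e)&\text{if $e$ is the $\alpha$-edge from $v$ to $0$,}\\
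P(b)\,c(e)&\text{if $e$ is the $b$-edge from $0$ to $1$,}\\
c(e)&\text{otherwise.}\end{cases}\]

The \emph{run} is the directed path that starts with the $\alpha$-edge at $v$ and continues as follows. If $\beta$ has been traversed, write $\iota(\beta)=\pi(\beta)u$, and follow the edge labelled by the first letter of the \emph{queue} $u$. At each visit to $0$, the queue with its inert letters deleted is the current word of the tag system.

If the system halts, the run passes to $v'$ and empties its queue there, giving the required path. If it does not halt, the run stays in $\{0,1\}$ for ever, and its queue always has at least $m$ letters.

Assume the latter, and suppose that a reduced edge path $\gamma$ is a solution. Cut it into $k$ maximal blocks of constant direction. The word $\pi(\gamma)$ is reduced and has $k$ blocks of constant sign. The word $\iota(\gamma)$ is a product of $k$ words with the same signs. None of these is empty or disappears during free reduction, since fewer than $k$ blocks would remain. So for the first block $\beta$, the word $\pi(\beta)$ is a prefix of $\iota(\beta)$, and the remainder cancels against the image of the second block.

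By the choice of the $c(e)$, the first letters of $\pi(\beta)$ and $\iota(\beta)$ agree only if $\beta$ starts with the $\alpha$-edge from $v$ to $0$. Inductively, $\beta$ is an initial part of the run. It ends at $0$ or $1$, so there is a second block, and at least $m$ letters must cancel. But the second block starts by going backwards along a different edge into the same vertex. The two words $c(e)$ differ, so fewer than $m$ letters cancel, a contradiction.
\end{proof}

\subsection{Marked fixed points}
\begin{thm}\label{thm:equiv}
From a $2$-tag system one can compute two Thurston maps of $S^n$ that are combinatorially equivalent if and only if the system halts.
\end{thm}
\begin{proof}
Let $O$ be the interior of $\rho^{-1}(o)$, a star-shaped neighbourhood of $o$. Embed the graph $\Gamma'$ of Lemma~\ref{lem:tag} in $\inter\Omega$, with its vertices in $O$ and with $\rho(e)$ homotopic to $\iota(e)$ for every edge $e$. Let $f$ be given by Proposition~\ref{prop:model}.

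Take points $x\ne x'$ close to $o$. Let $x_v,x'_v,x'_{v'}\in O$ be their preimages near $v$ and $v'$. Choose PL homeomorphisms $k_0,k_1$, isotopic to the identity with support in $O$, such that
\[k_0(x)=k_1(x)=x_v,\qquad k_0(x')=x'_v,\qquad k_1(x')=x'_{v'}.\]
The maps $f_i=fk_i$ fix $x$ and $x'$. We mark the set $A\cup\{x,x'\}$.

A \emph{Nielsen path} for $f_i$ is a path in $S^n\setminus A$ from $x$ to $x'$ that is homotopic there, rel ends, to one of its $f_i$-lifts. Since $x,x'$ are the only isolated marked points, the existence of a Nielsen path is invariant under combinatorial equivalence. The map $f_0$ has one, namely the segment $\eta_0$ from $x$ to $x'$.

By Lemma~\ref{lem:absorb}, a Nielsen path $\eta$ for $f_1$ has $\Phi(\eta)=0$, so it is homotopic into $\Omega$. It then follows an edge loop of $\Gamma$, and its $f$-lift follows a path $\gamma$ in $\Gamma'$ from $v$ to $v'$. As $\pi_1(\Omega)$ injects into $\pi_1(S^n\setminus A)$, the Nielsen condition says exactly that $\pi(\gamma)=\iota(\gamma)$. Thus $f_1$ has a Nielsen path if and only if the system halts. It remains to show that a Nielsen path $\eta$ makes $f_1$ equivalent to $f_0$.

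Consider maps $fk$ that fix $x$ and $x'$, together with an isotopy rel $A$ from the identity to $k$. The tracks $\beta,\beta'$ of $x,x'$ are paths in $S^n\setminus A$ ending at $f$-preimages of these points. Their homotopy classes determine $fk$ up to isotopy rel $A\cup\{x,x'\}$. Indeed, since $n\ge3$, a loop of pairs of distinct points is null-homotopic as soon as both its coordinates are. Such a null-homotopy lifts to the group of homeomorphisms fixing $A$, because evaluation at $(x,x')$ is a fibration.

For $f_0$ and $f_1$ the tracks $\beta$ are homotopic. The other tracks are
\[\beta'_0\simeq\eta_0^{-1}\,\beta\,\tilde\eta_0,\qquad\beta'_1\simeq\eta^{-1}\,\beta\,\tilde\eta,\]
where tildes denote $f$-lifts starting at $x_v$.

Let $p$ be the result of an isotopy, supported off $A\cup\{x\}$, that pushes $x'$ around a loop $\xi$ homotopic to $\eta_0^{-1}\eta$. Lifting the isotopy gives $\tilde p$ with $f\tilde p=pf$, so that $p^{-1}f_1p=f\,\tilde p^{-1}k_1p$. For this map the track of $x$ is still homotopic to $\beta$. The track of $x'$ is homotopic to
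\[\xi\,\beta'_1\,(\tilde\eta_0^{-1}\tilde\eta)^{-1}\simeq\beta'_0.\]
Hence $p^{-1}f_1p$ is isotopic to $f_0$ rel $A\cup\{x,x'\}$.
\end{proof}

\end{document}
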